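\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
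\newcommand{\txi}{\tilde{\xi}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\length}{length}

\title[The defect lattice of a cubic]{The defect lattice of a cubic and the fibers of intermediate Jacobian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The defect of a normal projective variety is the rank of its group of Weil divisors modulo Cartier divisors. We compute this group for normal cubic hypersurfaces of dimension $n\geq 3$ in any characteristic, in terms of the lines through a double point. If the cubic is not a cone, the defect satisfies the sharp bound $\max(2,8-n)$. For a complex cubic threefold $X$ with isolated singularities, the group is a lattice. We show that if $X$ is not a cone, then the determinant of this lattice is the number of irreducible components of the fiber over $X$ in any hyperk\"ahler compactification of the intermediate Jacobian fibration of any smooth cubic fourfold containing $X$. The possible numbers are $1,4,6,12,15,36,81$ and $162$. Over a cone, the fiber has exactly $308$ components.
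\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal projective variety. The extent to which Weil divisors on $X$ fail to be Cartier is recorded by the \textbf{defect group}
$$\Lambda(X):=\Cl(X)/\Pic(X).$$
This group vanishes exactly when $X$ is factorial. Its rank, the \textbf{defect} $\sigma(X)$, vanishes exactly when $X$ is $\bQ$-factorial.

For a complex cubic threefold with isolated singularities that is not a cone, Marquand and Viktorova \cite[Theorem 1.1]{MV23} computed $\sigma(X)$ from the curve $C_q$ of lines through a singular point $q$. If $C_q$ has $k$ components, the defect is $k-2$ when $q$ has corank $2$, and $k-1$ otherwise. Their aim was to detect reducible fibers of compactified intermediate Jacobian fibrations. We strengthen their theorem in two ways. First, we compute the group $\Lambda(X)$ itself, allowing higher dimension, non-isolated singularities and any characteristic. Second, we show that for threefolds this finer invariant counts the components of the fibers.

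Let $q$ be a double point of a normal cubic $X\subset\bP^{n+1}$. The lines of $X$ through $q$ form a complete intersection $C_q=Q_q\cap S_q\subset\bP^n$, where $Q_q$ is the projectivised tangent cone and $S_q$ is a cubic.

\begin{theorem}\label{thm:group}
Let $X\subset\bP^{n+1}$, $n\geq3$, be a normal cubic hypersurface over an algebraically closed field, and let $q\in X$ be a double point. Suppose that $C_q$ has $k$ irreducible components and that $Q_q$ has $r\in\{1,2\}$. Then there is an exact sequence
$$0\rightarrow\bZ^r\rightarrow\bZ^k\rightarrow\Lambda(X)\rightarrow0.$$
The first map sends a reduced component $Q$ of $Q_q$ to the cycle $[Q\cap S_q]$, and the second sends a component of $C_q$ to the cone over it. In particular, $\sigma(X)=k-r$.
\end{theorem}

\begin{remark}
A normal cubic without a double point is either smooth, with $\Lambda(X)=0$, or an iterated cone over a smooth cubic $X'$, with $\Lambda(X)=\Pic(X')/\bZ\calO_{X'}(1)$.
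\end{remark}

By a \textbf{cubic scroll} we mean an integral subvariety of degree $3$ and codimension $2$ that spans $\bP^{n+1}$; it may be a cone.

\begin{theorem}\label{thm:bound}
Let $X\subset\bP^{n+1}$, $n\geq 3$, be a normal cubic hypersurface over an algebraically closed field, and assume that $X$ is not a cone.
\begin{enumerate}
\item The group $\Lambda(X)$ is generated by the $(n-1)$-planes and the cubic scrolls contained in $X$, and $X$ is factorial if and only if it contains neither.
\item We have $\sigma(X)\leq\max(2,8-n)$. This bound is attained for every $n\geq3$.
\end{enumerate}
\end{theorem}

For complex threefolds with isolated singularities, the corresponding statements are in \cite{MV23} (see also \cite{CMTZ}). For terminal singularities in characteristic $0$, the bound follows from work of Kuznetsov and Prokhorov \cite[Theorem 1.11, Corollary 1.14]{KP}.

From now on in this introduction, $X$ is a complex cubic threefold with isolated singularities. Let $S$ be a general hyperplane section. We modify the pairing on $\Cl(X)$ used in \cite{Pro} so that it descends to $\Lambda(X)$:
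\begin{equation}\label{eq:pairing}
\langle D,D'\rangle:=\deg D\cdot\deg D'-3\,(D|_S\cdot D'|_S).
\end{equation}
We call $\Lambda(X)$ with this pairing the \textbf{defect lattice}. Combining Theorem \ref{thm:group} with \cite{KP} gives the following description.

\begin{proposition}\label{prop:lattice}
The lattice $\Lambda(X)$ is free and positive definite. If $X$ is a cone, then $\det\Lambda(X)=243$. Otherwise the possibilities are as follows, and all of them occur:
$$\begin{array}{c|cccccc}
\sigma(X)&0&1&2&3&4&5\\ \hline
\det\Lambda(X)&1&4\text{ or }6&12\text{ or }15&36&81&162
\end{array}$$
Further, let $q\in X$ be a double point, and let the components $C_i$ of $C_q$ have degree $d_i$ and arithmetic genus $p_i$. Then the cones $D_i$ over the $C_i$ satisfy
$$\langle D_i,D_i\rangle=d_i^2-3d_i+6-6p_i,\qquad \langle D_i,D_j\rangle=d_id_j-3\length(C_i\cap C_j)\quad(i\neq j).$$
\end{proposition}

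Next, let $V\subset\bP^5$ be a smooth cubic fourfold and let $B=(\bP^5)^*$. The intermediate Jacobians of the smooth hyperplane sections of $V$ form a Lagrangian fibration over an open subset $U\subset B$ \cite{DonMar}. It extends to a morphism $\pi:\calJ_V\rightarrow B$ with $\calJ_V$ a projective hyperk\"ahler manifold, by \cite{LSV} for general $V$ and by \cite{Sac} for every $V$. We call any such extension a \textbf{hyperk\"ahler compactification}.

The fibers of $\pi$ are irreducible for general $V$ \cite{LSV}. Dutta and Marquand \cite{DM}, building on \cite{MV23}, extended this to all $V$ containing no plane, no cubic scroll and no hyperplane section with a corank $3$ singularity; the last condition is studied in \cite{MV26}. Conversely, Brosnan \cite{Bro} showed that the fiber over $X$ is reducible if $\sigma(X)>0$. To our knowledge, no formula for the number of components was known. Our main result gives this number for every fiber.

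\begin{theorem}\label{thm:fibers}
Let $V$ be any smooth cubic fourfold, and let $\pi:\calJ_V\rightarrow B$ be any hyperk\"ahler compactification. Let $X$ be the hyperplane section corresponding to a point $b\in B$. Then
$$\#\{\text{irreducible components of }\pi^{-1}(b)\}=\begin{cases}\det\Lambda(X)&\text{if $X$ is not a cone;}\\ 308&\text{if $X$ is a cone.}\end{cases}$$
\end{theorem}

Thus the number of components does not depend on $V$ or on the compactification, and it determines $\sigma(X)$. If $q\in X$ is a double point, it can be read off from $C_q$. For example, it is $4$ for a general cubic threefold containing a plane, $6$ for a general one containing a cubic scroll, and $162$ for the Segre cubic. We count components without multiplicity, and we do not determine their multiplicities.

\begin{remark}
The formula is analogous to the count of components of a fine compactified Jacobian by the complexity of the curve \cite{MRV}. Our proof uses no modular description of $\calJ_V$. It compares $\pi^{-1}(b)$ with N\'eron models along arcs through $b$, an idea that we take from $p$-adic and motivic integration on the Hitchin fibration \cite{GWZ,LW}; see also \cite{Kim} for N\'eron models of Lagrangian fibrations. The main point is that only the general arc contributes when $X$ is not a cone. For a cone, three families of arcs contribute, and $308=3^5+2^6+1$.
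\end{remark}

\subsection*{Outline}
In \S\ref{sec:prelim} we fix notation and collect the results that we use. In \S\ref{sec:class} we prove Theorems \ref{thm:group} and \ref{thm:bound} and Proposition \ref{prop:lattice}, and we relate $\Lambda(X)$ to the monodromy of a smoothing. In \S\ref{sec:key} we compute the differentials of certain N\'eron models using pencils of cubic surfaces. We prove Theorem \ref{thm:fibers} in \S\ref{sec:fibers} (Theorems \ref{thm:noncone} and \ref{thm:cone}).

\section{Preliminaries}\label{sec:prelim}

We recall the projection method in \S\ref{subsec:proj}, the symplectic form on the variety of lines in \S\ref{subsec:form}, and N\'eron models in \S\ref{subsec:neron}. We work over $\bC$, except in \S\ref{subsec:proj}, \S\ref{subsec:defect} and \S\ref{subsec:scrolls}, where the ground field $\Bbbk$ is any algebraically closed field.

\subsection{The projection method}\label{subsec:proj}
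Let $X\subset\bP^{n+1}$ be a normal cubic with $n\geq 3$. Then $\Pic(X)$ is generated by the hyperplane class $H$ \cite[XII, Corollaire 3.7]{SGA2}. If $X$ is not a cone, every singular point is a double point. If $q=[1:0:\dots:0]$ is a double point, then $X$ has equation
$$f=x_0g_2(x_1,\dots,x_{n+1})+g_3(x_1,\dots,x_{n+1}),$$
where $g_2,g_3$ are coprime forms of degrees $2$ and $3$. We set $Q_q=\{g_2=0\}$ and $S_q=\{g_3=0\}$. Let $C_1,\dots,C_k$ be the reduced components of $C_q=Q_q\cap S_q$. The cone $D_i$ over $C_i$ with vertex $q$ is a prime divisor on $X$. Note that adding a multiple of $g_2$ to $g_3$ amounts to changing the coordinate $x_0$.

\subsection{The symplectic form on lines}\label{subsec:form}
Let $V=\{w=0\}\subset\bP^5$ be a cubic fourfold, possibly singular. Let $l$ be a line in its smooth locus, with normal bundle $N$. The Fano variety $F(V)$ is smooth at $[l]$, with tangent space $H^0(N)$. The conormal sequence
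$$0\rightarrow\calO_l(-3)\rightarrow N^*_{l/\bP^5}\rightarrow N^*\rightarrow0$$
and the adjunction isomorphism $\det N\cong\omega_l(3)$ define a form (compare \cite{dJS})
$$\varphi:\wedge^2H^0(N)\rightarrow H^0(N^*\otimes\det N)\rightarrow H^1(\omega_l)=\bC.$$
The construction works in families, and gives a regular relative $2$-form. The conormal sequence uses the equation $w$, and adjunction uses $dx_0\cdots dx_5/w$. So under a change of coordinates or of the equation, $\varphi$ is rescaled in the same way as $dx_0\cdots dx_5/w^2$.

\begin{lemma}\label{lem:form}
The form $\varphi$ is nondegenerate. If $l$ lies in the smooth locus of a hyperplane section $X$, then $T_{[l]}F(X)$ is a Lagrangian subspace.
\end{lemma}
\begin{proof}
If $N\cong\calO^{2}\oplus\calO(1)$, both arrows defining $\varphi$ are surjective. Hence for smooth $V$ the form $\varphi$ is non-zero, and it is symplectic by \cite{BD}. In general, adding to $w$ a general cubic that is singular along $l$ makes $V$ smooth and does not change $\varphi$ at $[l]$.

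For the second claim, $\wedge^2N_{l/X}$ maps to $N^*_{X/V}|_l\otimes\det N\subset N^*\otimes\det N$. The inclusion $N^*_{X/V}|_l\subset N^*$ lifts to $N^*_{l/\bP^5}$, so the connecting map kills the sections of this subsheaf.
\end{proof}

Let $\xi\in T_{[X]}B=H^0(X,\calO(1))$, and let $l$ be a line in the smooth locus of $X$. Lift $\xi|_l$ to $\txi\in H^0(N)$, and set $\iota(\xi):=(\txi\,\lrcorner\,\varphi)|_{F(X)}$. By Lemma \ref{lem:form}, this is a well-defined $1$-form on the open set of such lines, and
\begin{equation}\label{eq:vanish}
\iota(\xi)\text{ vanishes at }[l]\iff\xi|_l=0.
\end{equation}
If $X$ is smooth, its intermediate Jacobian $J(X)$ is the Albanese variety of $F(X)$ \cite{CG}. We then obtain an isomorphism $\iota:T_{[X]}B\rightarrow H^0(J(X),\Omega^1)$.

Now let $V$ be smooth, and let $\pi:\calJ_V\rightarrow B$ be a hyperk\"ahler compactification with symplectic form $\eta$. By \cite{Mat}, every irreducible component of every fiber of $\pi$ is Lagrangian, and in particular has dimension $5$.

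\begin{lemma}\label{lem:compare}
After rescaling $\eta$, the isomorphism $\iota_\eta:T_{[X]}B\rightarrow H^0(J(X),\Omega^1)$ given by contraction with $\eta$ equals $\iota$ for all $[X]\in U$.
\end{lemma}
\begin{proof}
Let $\calF\rightarrow U$ be the family of Fano surfaces, and let $\delta:\calF\times_U\calF\rightarrow\calJ_V$ be the difference map. Two skew lines lie in a pencil of hyperplanes, so $\calF\times_U\calF$ is birational to a $\bP^1$-bundle over $F(V)\times F(V)$. The form $\delta^*\eta$ extends to any smooth projective model. Hence $\delta^*\eta=c_1p_1^*\varphi+c_2p_2^*\varphi$ for constants $c_1,c_2$. Contracting with a lift of $\xi$ and restricting to $F(X)\times F(X)$ gives
$$p_1^*\iota_\eta(\xi)-p_2^*\iota_\eta(\xi)=c_1p_1^*\iota(\xi)+c_2p_2^*\iota(\xi).$$
Thus $\iota_\eta=c_1\iota$, and $c_1\neq0$.
\end{proof}

\subsection{N\'eron models}\label{subsec:neron}
Let $R$ be a discrete valuation ring containing $\bC$, with uniformiser $t$ and fraction field $L$. Let $A$ be an abelian variety over $L$. We write $\calN_R$ for its N\'eron model, and $\Omega_R=\Omega_R(A)\subset H^0(A,\Omega^1)$ for the $R$-lattice of invariant $1$-forms on $\calN_R$. We use the following facts.

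\begin{enumerate}
\item[(N1)] If $M$ is smooth over $R$, every morphism $M_L\rightarrow A$ extends to $M\rightarrow\calN_R$ \cite{BLR}. Hence $\Omega_{R'}\subset\Omega_R\otimes R'$ for any extension $R\subset R'$ of discrete valuation rings. Also, a surjection $A'\rightarrow A$ has a section up to isogeny, so it identifies $\Omega_R(A)$ with a direct summand of $\Omega_R(A')$.
\item[(N2)] Let $Y$ be a regular, flat, projective curve over $R$ with geometrically connected generic fiber. Suppose that the special fiber has a component of multiplicity one. Then $H^1(Y,\calO_Y)$ is free \cite[Th\'eor\`eme 7.2.1]{Ray}, and $\Omega_R(\Jac Y_L)=H^0(Y,\omega_{Y/R})$ \cite[8.4/1, 9.5/4]{BLR}.
\item[(N3)] Let $R'=R[t^{1/\nu}]$. Then $\calN_R$ is the $\mu_\nu$-fixed locus of the Weil restriction of $\calN_{R'}$. In particular $\Lie\calN_R=(\Lie\calN_{R'})^{\mu_\nu}$, and the special fiber of $\calN_R$ has the same component group as the $\mu_\nu$-fixed locus in the special fiber of $\calN_{R'}$ \cite[\S\S4--5]{Edi}.
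\item[(N4)] For a degeneration with local monodromy $\gamma$, the geometric component group of the special fiber of $\calN_R$ is canonically the torsion subgroup of the cokernel of $\gamma-1$ on $H_1(A_t,\bZ)$ \cite[IX, \S11]{SGA7}. When the degeneration depends on parameters, the Galois group of the residue field acts on it by monodromy in the parameters.
\end{enumerate}

\section{The class group of $X$}\label{sec:class}

We prove Theorem \ref{thm:group} in \S\ref{subsec:defect} and Theorem \ref{thm:bound} in \S\ref{subsec:scrolls}. In \S\ref{subsec:lattice} we specialise to complex threefolds with isolated singularities.

\subsection{The defect group}\label{subsec:defect}

\begin{proof}[Proof of Theorem \ref{thm:group}]
The ring $\calA=\Bbbk[x_0,\dots,x_{n+1}]/(f)$ is normal, and $\Cl(\calA)=\Cl(X)/\bZ H=\Lambda(X)$. Eliminating $x_0$ gives
$$\calA[1/g_2]=\Bbbk[x_1,\dots,x_{n+1}][1/g_2].$$
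This ring is factorial, and its units modulo constants are freely generated by the $r$ prime factors of $g_2$. For such a factor $p$ we have
$$\calA/(p)=\big(\Bbbk[x_1,\dots,x_{n+1}]/(p,g_3)\big)[x_0].$$
Thus the prime divisors on which $g_2$ vanishes are $D_1,\dots,D_k$, and the divisor of $p$ is the cone over the cycle $[\{p=g_3=0\}]$. The sequence in the theorem is therefore the localisation sequence
\[0\rightarrow\calA[1/g_2]^\times/\Bbbk^\times\rightarrow\bigoplus_i\bZ D_i\rightarrow\Cl(\calA)\rightarrow\Cl(\calA[1/g_2])=0.\qedhere\]
\end{proof}

\begin{example}
The secant variety of the rational normal quartic has $g_2=x_2x_4-x_3^2$ and $g_3=-x_1^2x_4+2x_1x_2x_3-x_2^3$. The cycle $[C_q]$ is twice a twisted cubic, so $\Lambda(X)=\bZ/2$. This cubic contains cubic scrolls and is $\bQ$-factorial, which explains why Theorem \ref{thm:bound}(1) concerns factoriality.
\end{example}

\subsection{Linear spaces and cubic scrolls}\label{subsec:scrolls}
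In proving Theorem \ref{thm:bound} we may assume that $X$ is singular, and we fix a double point $q$.

\begin{proof}[Proof of Theorem \ref{thm:bound}(1)]
If $\deg D_i=1$, then $D_i$ is an $(n-1)$-plane. If $\deg D_i=2$, then $D_i$ lies in a hyperplane and is residual to an $(n-1)$-plane. If $\deg D_i=3$, then $D_i$ is a hyperplane section or a cubic scroll. Suppose that $\deg D_i\geq4$. Then $Q_q$ is integral. As $\deg C_q=6$, the component $C_i$ has multiplicity one and the others have degree at most $2$. The relation in Theorem \ref{thm:group} expresses $D_i$ in terms of these others. This proves the first claim.

Effective Cartier divisors on $X$ are hypersurface sections, so neither an $(n-1)$-plane nor a cubic scroll is Cartier. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}(2)]
Assume that $\sigma:=\sigma(X)\geq3$. We show that $f$ can be written in at most $10-\sigma$ variables. Since $X$ is not a cone, this gives $n+2\leq10-\sigma$, as required.

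We argue according to the rank of $g_2$, that is, the least number of variables in which it can be written. Let $z$ denote the variables among $x_1,\dots,x_{n+1}$ that are then absent from $g_2$. If the rank is $1$ or at least $5$, the coordinate ring of $(Q_q)_{\mathrm{red}}$ is factorial. Then $k\leq3$, which contradicts $\sigma\geq3$.

\emph{Rank $4$.} The coordinate ring of $Q_q$ is the sum of the pieces of bidegree $(d,d)$ of $\Bbbk[s_0,s_1,t_0,t_1,z]$, where $s_i$, $t_i$, $z$ have bidegrees $(1,0)$, $(0,1)$, $(1,1)$. In this polynomial ring $g_3$ has bidegree $(3,3)$, and at least $k=\sigma+1\geq4$ irreducible factors. So a factor of bidegree $(a,b)$ has $a+b\leq3$, and it involves at most $a+b-1$ linear forms in $z$. Hence, modulo $g_2$, the form $g_3$ involves at most $6-k$ linear forms in $z$. So $f$ needs at most $1+4+(6-k)=10-\sigma$ variables.

\emph{Rank $3$.} The same argument applies in $\Bbbk[s_0,s_1,z]$ with $\deg s_i=1$ and $\deg z=2$. Here $g_3$ has degree $6$, and a factor of degree $a\leq 3$ involves at most $a-1$ linear forms in $z$.

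\emph{Rank $2$.} Let $g_2=x_1x_2$, so that $k=\sigma+2\in\{5,6\}$. Let $c_1,c_2,c_0$ be the restrictions of $g_3$ to $\{x_1=0\}$, $\{x_2=0\}$, $\{x_1=x_2=0\}$. Then $g_3\equiv c_1+c_2-c_0$ modulo $g_2$.

If $c_0=0$, then $c_1$ and $c_2$ both cut out the component $\{x_1=x_2=0\}$. So $k=5$, and $c_1/x_2$ and $c_2/x_1$ are products of linear forms. Thus $\sigma=3$ and seven variables suffice.

If $c_0\neq0$, we may assume that $c_1$ is a product of linear forms. Then so is $c_0=z_1z_2z_3$, and every linear factor of $c_1$ or $c_2$ lies in the span of $x_1,x_2,z_1,z_2,z_3$. If $c_2$ is a product of linear forms, six variables suffice. Otherwise $\sigma=3$, and the quadratic factor of $c_2$ has the form $z_iz_j+x_1l$ with $l$ linear. Then seven variables suffice.

\emph{Sharpness.} For $n=3$, take for $C_q$ three lines in each ruling of a smooth quadric. For $n=4$, $n=5$ and $n\geq6$ respectively, take
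$$x_0x_1x_2+x_3x_4x_5,\qquad x_0x_1x_2+x_1x_3x_4+x_2x_5x_6,\qquad x_0g_2+x_1x_2x_3\quad(g_2\text{ general}).$$
These four cubics are integral and have no triple point. The first is nodal, hence normal. A non-normal integral cubic is double along an $(n-1)$-plane, so its equation can be written in five variables; hence the other three are normal as well. By Theorem \ref{thm:group} the defects are $5,4,3,2$.
\end{proof}

\subsection{The defect lattice}\label{subsec:lattice}
Let $X$ be a complex cubic threefold with isolated singularities, and let $S$ be a general hyperplane section. Recall that a normal cubic surface with a double point is not a cone, so it has Du Val singularities and finitely many lines \cite[\S9.2]{Dol}. If $X$ is not a cone, this applies to a general hyperplane section through a singular point. Hence $X$ has isolated compound Du Val singularities, which are terminal, and we may use the following result.

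\begin{theorem}[{\cite[Theorem 1.9]{KP}, see also \cite{Pro}}]\label{thm:KP}
Let $X$ be a terminal cubic threefold. Restriction identifies $\Cl(X)$ with the orthogonal complement in $\Pic(S)$ of an irreducible root lattice $\Xi\subset K_S^\perp\cong E_6$ of rank $6-\sigma(X)$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
If $X$ is a cone then $\Cl(X)=\Pic(S)$, and we set $\Xi=0$. In all cases $H$ is primitive in $\Cl(X)\subset\Pic(S)$, so $\Lambda(X)$ is free. The pairing \eqref{eq:pairing} is $-3$ times the intersection number of the orthogonal projections to $H^\perp\otimes\bQ$. It is therefore positive definite, and
$$\det\Lambda(X)=3^{\sigma(X)-1}\,|\det\Cl(X)|.$$
For a cone this is $3^5$, and for $\sigma(X)=0$ it is $1$. In the remaining cases $\Xi$ is one of $D_5,A_5,D_4,A_4,A_3,A_2,A_1$. These lattices have no proper even overlattice, so $\Xi$ is primitive in $\Pic(S)$. Thus $|\det\Cl(X)|=|\det\Xi|=4,6,4,5,4,3,2$ respectively, which gives the table.

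Projection from $q$ identifies the hyperplane spanned by $S$ with $\bP^3$, and $D_i|_S$ with $C_i$. The formulas for $\langle D_i,D_j\rangle$ follow, using $C_i^2=2p_i-2+d_i$.

To realise all values, take for $C_q$ a nodal curve of bidegree $(3,3)$ on a smooth quadric. Any number $k\leq6$ of components is possible, and any $k-1$ of them give a basis of $\Lambda(X)$. A line and a quintic give determinant $4$, and two twisted cubics give $6$. Three conics give $12$, and two disjoint lines together with a quartic give $15$.
\end{proof}

Each of these threefolds is a hyperplane section of a smooth cubic fourfold \cite[Lemma 4.7]{Bro}. We now give $\Lambda(X)$ a topological meaning. Homology and cohomology are taken with integer coefficients.

\begin{lemma}\label{lem:homology}
The group $H_3(X)$ is torsion free, and the cycle map $\Cl(X)\rightarrow H_4(X)$ is an isomorphism.
\end{lemma}
\begin{proof}
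This is standard if $X$ is smooth, and follows from the Thom isomorphism if $X$ is a cone. Otherwise choose a double point $q$ and let $D=\bigcup D_i$. The complement $M=X\setminus D\cong\bP^3\setminus Q_q\cong\{g_2=1\}/\pm1$ has the homotopy type of $\mathbb{RP}^j$, where $j+1\leq4$ is the rank of $g_2$. Consider the exact sequence
$$H_4(D)\rightarrow H_4(X)\rightarrow H^2(M)\rightarrow H_3(D)\rightarrow H_3(X)\rightarrow H^3(M).$$
The groups $H_3(D)\cong H_1(C_q)$ and $H^3(M)$ are torsion free, while $H^2(M)$ is finite and generated by the hyperplane class. So $H_3(X)$ is torsion free, and $H_4(X)$ is generated by $H$ and the $D_i$. The cycle map is injective because $\Cl(X)\rightarrow\Pic(S)=H_2(S)$ factors through it.
\end{proof}

\begin{proposition}\label{prop:monodromy}
Let $g_t$ be a cubic form depending polynomially on $t$, with $g_0$ nowhere zero on $\Sing(X)$. Let $\calX=\{f+tg_t=0\}$ be the corresponding smoothing over a small disc, and let $\gamma$ be its monodromy on $H^3(X_t)$. Then there is an isomorphism
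$$\coker(\gamma-1)_{\mathrm{tors}}\cong\Lambda(X)^*/\Lambda(X),$$
compatible with variation of $g_t$.
\end{proposition}
\begin{proof}
The fourfold $\calX$ is smooth and retracts onto $X$. Let $\calX^*=\calX\setminus X$. The Wang sequence and the sequence of the pair $(\calX,\calX^*)$ read
$$0\rightarrow\coker(\gamma-1)\rightarrow H^4(\calX^*)\rightarrow H^4(X_t)=\bZ,\qquad H_4(X)\xrightarrow{\,j\,}H^4(X)\rightarrow H^4(\calX^*)\rightarrow H_3(X).$$
By Lemma \ref{lem:homology}, we have $H^4(X)=\Cl(X)^*$, and the torsion subgroups of $\coker(\gamma-1)$ and $\coker(j)$ are both identified with that of $H^4(\calX^*)$. The map $j$ is given by the intersection pairing on $\calX$. It remains to show that this pairing is \eqref{eq:pairing}.

The allowed $g_t$ of bounded degree in $t$ form a connected family, in which the pairing is constant. So we may take $g_t=g$ constant and general. Then $\calX$ is open in the blow up of $\bP^4$ along the smooth surface $\Sigma=\{f=g=0\}$, and the exceptional divisor meets $X$ in $\Sigma$. By the blow up formula, the intersection number of $D,D'\in\Cl(X)$ is $\deg D\cdot\deg D'-D|_\Sigma\cdot D'|_\Sigma$. Since $\Sigma\sim3S$ and both surfaces avoid $\Sing(X)$, this equals $\langle D,D'\rangle$.
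\end{proof}

\section{N\'eron differentials and pencils of cubic surfaces}\label{sec:key}

In order to treat cones later, we let the fourfold vary in this section. Let $V_t\subset\bP^5$ be a family of cubic fourfolds defined over $\bC[t]$, smooth for $t\neq0$. Put $L=\bC(B)(t)$. Let $X_L$ be the generic hyperplane section, and let $A$ be the Albanese variety of $F(X_L)$. By \S\ref{subsec:form} we have an isomorphism $\iota:\Der_{\bC(t)}(L)\rightarrow H^0(A,\Omega^1)$.

\begin{definition}
A \textbf{test ring} is a divisorial valuation ring $R$ of $L$ for which $t$ is a uniformiser. Its \textbf{center} is the image $\beta\in B$ of the closed point, which need not be a closed point of $B$.
\end{definition}

One should think of $R$ as the generic member of a family of arcs in $B$ with parameter $t$. It is a localisation of a smooth $\bC[t]$-algebra, and it gives two $R$-lattices in $\Der_{\bC(t)}(L)$:
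$$T_R:=\Der_{\bC[t]}(R)\ \subset\ T_B,$$
where $T_B$ is the pullback of the tangent bundle of $B$. Elements of $T_R$ do not decrease valuations. The ring $R$ also determines a hyperplane section $\calX$ of the family $V_t$, defined over $R$, with generic fiber $X_L$. Its geometric special fiber $X_0\subset V_0$ is defined over the residue field $\kappa(\beta)$.

\begin{theorem}\label{thm:key}
Let $R$ be a test ring such that $X_0$ lies in the smooth locus of $V_0$ and is not a cone. Assume that $t\Omega_R\subset\iota(T_R)$, or that $X_0$ is smooth. Then $\Omega_R=\iota(T_B)$.
\end{theorem}

We outline the proof. In \S\ref{subsec:pencil} we realise $\Omega_R$ by canonical forms on a family of curves of lines, and we deduce the inclusion $\Omega_R\subset\iota(T_B)$. In \S\ref{subsec:contracted} we show that the assumption forces these forms to vanish along certain exceptional curves. We then show that a form in $\iota(T_B)$ with a pole would contradict this vanishing. The last step is in the spirit of Konno's study of fixed parts of relative canonical systems \cite{Kon}.

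\subsection{Lines meeting a plane}\label{subsec:pencil}
As $X_0$ lies in the smooth locus of $V_0$, it has isolated singularities. Let $H_u=\{\ell_0=u\ell_1\}$, $u\in\bP^1$, be a general pencil of hyperplanes in $\bP^5$ defined over $\bC$, with axis $\Pi$. Such pencils are Zariski dense over any extension of $\bC$. Put $S_u=X_0\cap H_u$. We may assume that:
\begin{enumerate}
\item[(a)] $E=\calX\cap\Pi$ is a smooth plane cubic over $R$, the surface $S_\infty$ is smooth, and the $H_u$ cut out a Lefschetz pencil on $X_L$;
\item[(b)] every $S_u$ contains only finitely many lines;
\item[(c)] every $V_0\cap H_u$ is smooth along $S_u$.
\end{enumerate}
For (b), note that $S_u$ is normal by (a). A singular $S_u$ is a general member of a divisorial component of the discriminant. Thus it is a general tangent section, or a general section through a singular point of $X_0$. In both cases it has a double point, because $X_0$ is not a cone, and (b) follows. For (c), the hyperplanes tangent to $V_0$ at a point of $X_0$ form a set of dimension at most $3$ in $B$, which a general line avoids.

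The lines on $X_L$ meeting $\Pi$ form a smooth ample curve $\Gamma_L\subset F(X_L)$. Let $\Gamma$ be its closure in $F(\calX)$. Each line in $\Gamma$ meets $E$ in one point and lies in one $H_u$. This gives morphisms $\Gamma\rightarrow E$ and $\Gamma\rightarrow P:=\bP^1_R$. The second is finite by (b), and it is \'etale of degree $27$ over the open set $P^\circ$ parametrising smooth surfaces.

Let $Y\rightarrow\Gamma$ be a resolution whose special fiber $Y_0$ has simple normal crossings, and which is an isomorphism over $P^\circ$. Write $\rho:Y\rightarrow P$ for the induced map. The components of $Y_0$ not contracted by $\rho$ have multiplicity one. Set
$$\omega=\omega_{Y/R},\qquad\omega'=\omega\big((Y_0)_{\mathrm{red}}-Y_0\big)\subset\omega.$$

The incidence relation on the $27$ lines has eigenvalues $10$, $1$, $-5$, of multiplicities $1$, $20$, $6$. It acts $\calO_P$-linearly on $\rho_*\omega$ and on $\rho_*\omega'$. Indeed, pullback and trace preserve regular top forms, as well as top forms with logarithmic poles along $t=0$. Let $\calW\subset\rho_*\omega$ and $\calW'\subset\rho_*\omega'$ be the direct summands with eigenvalue $-5$. The quotient $\calW/\calW'$ has finite support.

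On the generic fiber, part (1) of the next lemma is Kanev's description of the intermediate Jacobian \cite{Kan}.

\begin{lemma}\label{lem:W}
Let $\epsilon$ be the pullback to $Y$ of a generator of $H^0(E,\omega_{E/R})$.
\begin{enumerate}
\item $H^0(P,\calW)=\Omega_R\oplus R\epsilon$.
\item The $R$-modules $H^1(P,\calW)$ and $H^1(P,\calW')$ are torsion free.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $\Jac\Gamma_L\rightarrow A$ is surjective because $\Gamma_L$ is ample. A fiber of $\Gamma_L\rightarrow E_L$ consists of the six lines through a point of $X_L$. Their sum in $A$ is constant, as $X_L$ has no $1$-forms. Hence $\Jac\Gamma_L\rightarrow A\times\Jac E_L$ is surjective. By (N1) and (N2), $\Omega_R\oplus R\epsilon$ is a direct summand of $H^0(Y,\omega)$, of rank $6$.

Three coplanar lines have constant sum in $A$ and in $\Jac E_L$. The ten lines of a cubic surface that meet a given line form five pairs coplanar with it. So this summand lies in the $(-5)$-eigenspace. The corresponding local system on $\bP^1$ has rank $6$ and no invariants, and its monodromy around each of the $24$ singular members of the pencil is a reflection. The $(-5)$-eigenspace of $H^1(\Gamma_L)$ therefore has dimension $24-2\cdot6=12$. Thus $H^0(P,\calW)$ has rank $6$, and (1) follows.

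(2) By (N2), $H^1(\calO_Y)$ is torsion free. So is $H^1(\calO_Y(-(Y_0)_{\mathrm{red}}))$, which embeds in it because $Y_0$ is geometrically connected. By Grothendieck duality, $H^1(Y,\omega)$ and $H^1(Y,\omega')$ are torsion free. By the Leray spectral sequence they contain $H^1(P,\calW)$ and $H^1(P,\calW')$.
\end{proof}

\begin{lemma}\label{lem:inclusion}
We have $\Omega_R\subset\iota(T_B)$.
\end{lemma}
\begin{proof}
It suffices to show that if $\xi\in T_B$ and $\iota(\xi)\in t\Omega_R$, then the reduction $\bar\xi\in H^0(X_0,\calO(1))$ is zero. By Lemma \ref{lem:W}(1), the form $\iota(\bar\xi)$ restricts to zero on the special fiber of $\Gamma$ over $P^\circ$. This holds for a Zariski dense set of pencils.

Let $l$ be a line on a smooth hyperplane section $S$ of $X_0$. Since $N_{l/S}=\calO(-1)$, we have $T_{[l]}F(X_0)\cong H^0(N_{S/X_0}|_l)=H^0(\calO_l(1))$. Moving $S$ in the direction of a linear form $\ell$ moves $l$ in the direction $\ell|_l$. So every tangent direction at $[l]$ arises from a pencil through $S$, and by continuity $\iota(\bar\xi)$ vanishes at $[l]$. By \eqref{eq:vanish}, $\bar\xi$ vanishes on all such lines. They span $\bP^4$, so $\bar\xi=0$.
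\end{proof}

\subsection{Vanishing along contracted curves}\label{subsec:contracted}
Let $D$ be a component of $Y_0$ that $\rho$ contracts to a point $p\in P$, with maximal ideal $\fm_p$. For a rational section $s$ of $\omega$ we set
$$a_D(s):=1+\ord_D(s),\qquad m:=\ord_D(t),\qquad e:=\min_{\psi\in\fm_p}\ord_D(\psi).$$
Note that $1\leq e\leq m$. Local sections of $\omega$ have $a_D>0$, and local sections of $\omega'$ have $a_D\geq m$. For a rational function $\psi$, the form $d\log\psi\wedge d\log t$ has at most a simple pole along $D$. Hence $a_D(d\psi)\geq m+\ord_D\psi$.

\begin{proposition}\label{prop:estimate}
If $t\Omega_R\subset\iota(T_R)$, then $a_D(s)>e$ for every $s\in H^0(P,\calW)$.
\end{proposition}
\begin{proof}
As $\Gamma\rightarrow P$ is finite, $D$ maps to a point $[l]\in\Gamma$, and hence to a point of $E$. So near $D$, the form $\epsilon$ is a regular multiple of $d\psi$ for a function $\psi$ vanishing on $D$. Thus $a_D(\epsilon)>m\geq e$.

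By Lemma \ref{lem:W}(1) it remains to treat $s\in\Omega_R$. By the assumption and Lemma \ref{lem:inclusion}, we have $ts=\iota(\xi)$ with $\xi\in T_R\cap tT_B$. Choose $z\in\calO_{Y,D}$ that is non-constant on $D$, and extend $\xi$ to a derivation $\txi$ of the function field of $Y$ with $\txi(z)=0$. If $t,r_1,\dots,r_5$ are \'etale coordinates on $R$, then $dt/t,dr_1,\dots,dr_5,dz$ is a basis of the logarithmic $1$-forms at the generic point of $D$. So $\txi$ is logarithmic, that is, $\ord_D\txi(\psi)\geq\ord_D\psi$ for all $\psi$.

Let $x\in\calO_{Y,D}$ be a function whose value on $D$ is algebraic over $\kappa(\beta)$. Let $\mu$ be a monic lift to $\calO_{B,\beta}$ of the minimal polynomial of this value. Then $\mu(x)$ vanishes on $D$, and $\mu'(x)$ is a unit. Since $\xi\in tT_B$, it sends the coefficients of $\mu$ into $tR$. Differentiating $\mu(x)$ therefore gives
\begin{equation}\label{eq:orders}
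a_D(dx)\geq m+\ord_D\mu(x),\qquad\ord_D\txi(x)\geq\min\big(m,\ord_D\mu(x)\big).
\end{equation}

Let $\calG\rightarrow\bA^1_t\times\bA^1_u$ be the family of lines contained in the smooth loci of the threefolds $V_t\cap H_u$. It is smooth of relative dimension $2$, and by (c) a neighbourhood of $D$ in $Y$ maps to it. By Lemma \ref{lem:form}, $\varphi$ vanishes on the fibers of $\calG$. Hence, relative to $\bA^1_t$ and near the image of $D$, we can write
$$\varphi=du\wedge\alpha,\qquad\alpha=c_1dx_1+c_2dx_2,$$
where $c_i,x_i$ are regular functions on $\calG$. Consequently, on $Y$ we have
$$ts=\iota(\xi)=\txi(u)\,\alpha-\alpha(\txi)\,du.$$

There are finitely many singular surfaces $S_u$, and $l$ is one of the finitely many lines on them. So the values of $u,x_1,x_2$ on $D$ are algebraic over $\kappa(\beta)$. Applying \eqref{eq:orders} to the $x_i$ gives $a_D(\alpha)>m$ and $\ord_D\alpha(\txi)>0$. For $x=u$ we have $\mu(u)\in\fm_p$, so $a_D(du)\geq m+e$ and $\ord_D\txi(u)\geq e$. Altogether $a_D(ts)>m+e$, which means that $a_D(s)>e$.
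\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
By Lemma \ref{lem:inclusion}, we must show that $\iota(\xi)\in\Omega_R$ for every $\xi\in T_B$. If $X_0$ is smooth, this is clear: $\calN_R$ is the Albanese scheme of $F(\calX)$, and $\iota(\xi)$ is a regular relative $1$-form on $F(\calX)$. So assume that $t\Omega_R\subset\iota(T_R)$.

The form $\iota(\xi)$ lies in the $(-5)$-eigenspace, and it is regular on $\Gamma_L$ and over $P^\circ$. Thus it has poles only along contracted curves. By Lemma \ref{lem:W}(1) it suffices to show that it has none.

Suppose that it has a pole over $p\in P$. A power of $\fm_p$ multiplies $\iota(\xi)$ into $\calW_p$. Multiplying $\iota(\xi)$ by a suitable element of $\calO_{P,p}$, we obtain a germ $s\notin\calW_p$ with $\fm_ps\subset\calW_p$. Choose $D$ over $p$ with $a_D(s)\leq0$. We claim that there is $\psi\in\fm_p$ with $\ord_D\psi=e$ such that
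$$\psi s=s_1+s_2,\qquad s_1\in H^0(P,\calW),\qquad a_D(s_2)>e.$$

If $m=e$, take $\psi=t$. The germ $ts$ defines a section of $\calW/t\calW$ supported at $p$. By Lemma \ref{lem:W}(2) it lifts to a global section $s_1$ of $\calW$. Then $s_2\in t\calW_p$, so $a_D(s_2)>m=e$.

If $m>e$, take any $\psi\in\fm_p$ of order $e$. The germ $\psi s$ defines a section of $\calW/\calW'$ supported at $p$. It lifts to a global section $s_1$ of $\calW$, again by Lemma \ref{lem:W}(2). Then $s_2\in\calW'_p$, so $a_D(s_2)\geq m>e$.

This proves the claim. By Proposition \ref{prop:estimate} we also have $a_D(s_1)>e$. Hence $a_D(\psi s)>e$, which contradicts $a_D(s)\leq0$.
\end{proof}

\section{The fibers of the intermediate Jacobian fibration}\label{sec:fibers}

Throughout, $V$ is a smooth cubic fourfold, $\pi:\calJ_V\rightarrow B$ is a hyperk\"ahler compactification, and $X$ is the hyperplane section corresponding to $b\in B$. We use the notation of \S\ref{sec:key} for the constant family $V_t=V$. In \S\ref{subsec:components} we match components of $\pi^{-1}(b)$ with components of N\'eron models. We then treat non-cones in \S\ref{subsec:noncone} and cones in \S\ref{subsec:cone}.

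\subsection{Components and test rings}\label{subsec:components}

\begin{proposition}\label{prop:components}
Each irreducible component $Z$ of $\pi^{-1}(b)$ determines a test ring $R_Z$ with center $b$, such that the following hold.
\begin{enumerate}
\item The ring $R=R_Z$ satisfies $t\Omega_R\subset\iota(T_R)$.
\item Let $R$ be a test ring with center $b$ such that $t\Omega_R=\iota(T_R)$. Then the components $Z$ with $R_Z=R$ are in bijection with the irreducible components of the special fiber of $\calN_R$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose \'etale coordinates $p_1,\dots,p_5,q_1,\dots,q_5$ at a general point of $Z$, with $Z=\{p_1=\dots=p_5=0\}$. Blow up $Z\times\{0\}$ in $\calJ_V\times\bA^1_t$, and let $\widetilde R$ be the local ring of the exceptional divisor dominating $Z$. It has \'etale coordinates $t,p_i/t,q_i$. Since $\eta|_Z=0$, the form $\eta/t$ is a regular $2$-form on $\widetilde R$ relative to $\bC[t]$. Its fifth power is a generator, so it is nondegenerate.

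Set $R=R_Z:=\widetilde R\cap L$. A non-trivial restriction of a divisorial valuation to a subfield is divisorial, by Abhyankar's inequality and \cite[Lemma 2.45]{KM}. So $R$ is a test ring with center $b$.

The rings $R\subset\widetilde R$ have the same uniformiser and residue characteristic $0$. Hence $\widetilde R$ is a local ring of a smooth $R$-scheme $M$ with $M_L$ open in $A$. The fibers of $M$ over $R$ are Lagrangian for $\eta/t$. By Lemma \ref{lem:compare}, contraction with $\eta/t$ therefore gives
$$t^{-1}\iota(T_R)\otimes\widetilde R=\Omega^1_{\widetilde R/R}.$$
By (N1) there is a birational morphism $M\rightarrow\calN_R$, so $\Omega_R\otimes\widetilde R\subset\Omega^1_{\widetilde R/R}$. This proves (1).

If $t\Omega_R=\iota(T_R)$, then $M\rightarrow\calN_R$ is \'etale at $\widetilde R$. Thus $\widetilde R$ is the local ring of a component of the special fiber of $\calN_R$. As $\widetilde R$ determines $Z$, we obtain an injective map in (2).

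Conversely, let $\widetilde R$ be the local ring of any component of the special fiber of $\calN_R$. The equality $t\Omega_R=\iota(T_R)$ shows that $\eta^5/t^5$ generates the top forms of $\widetilde R$ over $\bC[t]$. So $\widetilde R$ defines a divisor over $\calJ_V\times\bA^1$ with discrepancy $5$. Its center lies in $\pi^{-1}(b)\times\{0\}$, which has codimension $6$. On a smooth variety, a divisor whose center has codimension $c$ has discrepancy at least $c-1$, with equality only for the divisor obtained by blowing up the center. Hence the center is $Z\times\{0\}$ for a component $Z$, and $\widetilde R$ is the ring constructed above from $Z$.
\end{proof}

Choose coordinates $x_0,\dots,x_4,y$ on $\bP^5$ with $X=V\cap\{y=0\}$. The hyperplanes near $b$ are $y=a_0x_0+\dots+a_4x_4$, and we write $\partial_j=\partial/\partial a_j$. For positive integers $c,d$ we define a test ring with center $b$ by
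$$R_{c,d}:=\bC\big[t,\,a_0/t^c,\,a_1/t^d,\dots,a_4/t^d\big]_{(t)}.$$
From now on, the index $i$ runs over $1,\dots,4$.

\begin{lemma}\label{lem:monomial}
Let $R$ be a test ring containing $a_0/t^c$ and the $a_i/t^d$. If $T_R$ contains $t^c\partial_0$ and the $t^d\partial_i$, then $R=R_{c,d}$.
\end{lemma}
\begin{proof}
The five derivations descend to the residue field, where they are dual to the differentials of the five functions. The residues of these functions are thus algebraically independent. So $R$ dominates the valuation ring $R_{c,d}$, and the two are equal.
\end{proof}

\begin{lemma}\label{lem:general}
For $R=R_{1,1}$, the special fiber of $\calN_R$ has $\det\Lambda(X)$ irreducible components.
\end{lemma}
\begin{proof}
The ring $R_{1,1}$ describes the generic pencil $y=t\ell(x)$ through $b$. Since $V$ is smooth, for general $\ell$ this is a smoothing as in Proposition \ref{prop:monodromy}. By that proposition and (N4), the geometric component group is $\Lambda(X)^*/\Lambda(X)$, with trivial Galois action.
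\end{proof}

\subsection{Threefolds that are not cones}\label{subsec:noncone}

\begin{theorem}\label{thm:noncone}
If $X$ is not a cone, then $\pi^{-1}(b)$ has $\det\Lambda(X)$ irreducible components.
\end{theorem}
\begin{proof}
Let $Z$ be a component and let $R=R_Z$. All the $a_j$ lie in $tR$, so $T_R\subset tT_B$. By Proposition \ref{prop:components}(1) and Theorem \ref{thm:key},
$$\iota(tT_B)=t\Omega_R\subset\iota(T_R)\subset\iota(tT_B).$$
Thus $T_R=tT_B$ and $t\Omega_R=\iota(T_R)$. By Lemma \ref{lem:monomial} we have $R_Z=R_{1,1}$ for every $Z$. We conclude by Proposition \ref{prop:components}(2) and Lemma \ref{lem:general}.
\end{proof}

\subsection{Cones}\label{subsec:cone}
Now let $X$ be a cone, with vertex $[1:0:\dots:0]$. Write $x=(x_1,\dots,x_4)$. Since $V$ is smooth at the vertex, we can complete the square in $x_0$ and assume that
$$V=\{x_0^2y+g(x,y)=0\}.$$
Here $S=\{g(x,0)=0\}\subset\bP^3$ is a smooth cubic surface. We reduce to Theorem \ref{thm:key} by rescaling at the vertex.

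\begin{proposition}\label{prop:three}
The test rings with center $b$ that satisfy $t\Omega_R\subset\iota(T_R)$ are exactly $R_{1,1}$, $R_{2,1}$ and $R_{3,2}$. For each of them $t\Omega_R=\iota(T_R)$.
\end{proposition}
\begin{proof}
Let $R$ be a test ring with center $b$ and valuation $v$. Put
$$\lambda:=\min\big(v(a_0)/3,\ v(a_1)/2,\dots,v(a_4)/2\big)>0.$$
Let $\nu\in\{1,2,3\}$ be the denominator of $\lambda$, and set $R'=R[t^{1/\nu}]$ and $\tau=t^\lambda\in R'$. Make the substitution
$$x=\tau x',\qquad y=\tau^3y',\qquad a_0=\tau^3a_0',\qquad a_i=\tau^2a_i'.$$
After dividing by $\tau^3$, the fourfold and the hyperplane become
$$V'=\{x_0^2y'+g(x',\tau^2y')=0\},\qquad y'=a_0'x_0+\textstyle\sum a_i'x_i'.$$
The ring $R'$ is a test ring for the family $V'$ over $\bC[t^{1/\nu}]$. We write $B'$ and $\iota'$ for the dual space and the contraction map of this family. The substitution multiplies the volume form by $\tau^7$ and the square of the equation by $\tau^6$. So $\iota=\tau\iota'$, by \S\ref{subsec:form}.

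The special fiber of $V'$ is singular only at the point $x_0=x'=0$. The special hyperplane avoids this point, because the $a_j'$ lie in $R'$. It cuts out
$$X_0'=\big\{g(x',0)+x_0^2\,(\bar a_0'x_0+\textstyle\sum\bar a_i'x_i')=0\big\},$$
where the residues $\bar a_j'$ are not all zero. This cubic is not a cone. Indeed, a vertex would have $x_0\neq0$, since $S$ is smooth. The second derivatives involving $x_0$ would vanish there, forcing all $\bar a_j'=0$. Note that $X_0'$ is smooth if $\lambda=1/3$, since then all $\bar a_i'=0$.

Assume that $t\Omega_R\subset\iota(T_R)$. We have $T_{R'}=T_R\otimes R'$, so (N1) gives
\begin{equation}\label{eq:rescaled}
t^{1-\lambda}\,\Omega_{R'}\subset\iota'(T_{R'}).
\end{equation}
If $\lambda\neq1/3$, then $1-\lambda\leq1/\nu$, and so $t^{1/\nu}\Omega_{R'}\subset\iota'(T_{R'})$. Thus Theorem \ref{thm:key} applies to $R'$ for every $\lambda$, and it gives
\begin{equation}\label{eq:Omega}
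\Omega_{R'}=\iota'(T_{B'})=\big\langle\tau^2\iota(\partial_0),\ \tau\iota(\partial_i)\big\rangle.
\end{equation}
By \eqref{eq:rescaled} and \eqref{eq:Omega}, the lattice $T_R\otimes R'$ contains $t^{1+2\lambda}\partial_0$ and the $t^{1+\lambda}\partial_i$. The $\partial_j$ are defined over $L$, so $T_R$ contains $t^c\partial_0$ and the $t^d\partial_i$, where $c=1+\lfloor2\lambda\rfloor$ and $d=1+\lfloor\lambda\rfloor$. Applying these derivations to $a_0$ and $a_i$ gives
$$3\lambda\leq v(a_0)\leq c,\qquad 2\lambda\leq v(a_i)\leq d.$$
These inequalities exclude $\lambda>1$ and $\lambda=2/3$. The remaining values $\lambda=1/3,\,1/2,\,1$ give $(c,d)=(1,1),\,(2,1),\,(3,2)$, and they force $v(a_0)=c$ and $v(a_i)=d$. By Lemma \ref{lem:monomial}, $R=R_{c,d}$.

Conversely, these three rings have $\lambda=1/3,\,1/2,\,1$, and $X_0'$ is smooth for each of them. For $\lambda=1/2$, this is because $\bar a_0'=0$ and the generic plane $\sum\bar a_i'x_i'=0$ is transversal to $S$. For $\lambda=1$, it follows from Bertini's theorem. So \eqref{eq:Omega} holds by Theorem \ref{thm:key}. Taking $\mu_\nu$-invariants in the dual lattice, (N3) gives
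\[\Omega_R=\big\langle t^{\lfloor2\lambda\rfloor}\iota(\partial_0),\ t^{\lfloor\lambda\rfloor}\iota(\partial_i)\big\rangle=t^{-1}\iota(T_R).\qedhere\]
\end{proof}

The next lemma computes the component group for $R_{2,1}$.

\begin{lemma}\label{lem:eckardt}
Let $\ell$ be a linear form such that $X'=\{g(x,0)+x_0^2\ell(x)=0\}$ is smooth. Let $G=\bZ/2$ act on $X'$ by $x_0\mapsto-x_0$. Then there is an isomorphism
$$H^2(S)_{\mathrm{prim}}\otimes\bZ/2\cong H^1(G,H^3(X'))=\pi_0\big(J(X')^G\big),$$
compatible with variation of $\ell$.
\end{lemma}
\begin{proof}
We first show that the target has order $2^6$. The space $H^{2,1}(X')$ is spanned by the Griffiths residues attached to the five coordinates. Only the one attached to $x_0$ is invariant. So the invariant and anti-invariant sublattices $H^+,H^-\subset H^3(X')$ have ranks $2$ and $8$. As a $G$-module,
$$H^3(X')\cong\bZ^{2-j}\oplus\bZ_{\mathrm{sign}}^{8-j}\oplus\bZ[G]^j$$
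for some $j\leq 2$. The index $2^j$ of $H^+\oplus H^-$ equals the determinant of the alternating form on $H^+$, so it is a square. It is not $1$, because the theta divisor of $J(X')$ is irreducible \cite{CG}. Hence $j=2$ and $H^1(G,H^3(X'))\cong(\bZ/2)^6$.

The surface $S=\{x_0=0\}\subset X'$ is fixed pointwise. We have $H^*_G(S)=H^*(S)[z]/(2z)$ with $\deg z=2$, and the equivariant Euler class of its normal bundle is $H+z$. For $\theta\in H^2(S)_{\mathrm{prim}}$, let $\hat\theta\in H^4_G(X')$ be its equivariant pushforward. The image of $\hat\theta$ in $H^4(X')\cong\bZ$ is zero. So the spectral sequence $H^p(G,H^q(X'))\Rightarrow H^{p+q}_G(X')$ assigns to $\hat\theta$ a class in $H^1(G,H^3(X'))$.

Suppose that this class is zero. Then $\hat\theta$ is a combination of $z[S]$ and $z^2$. Restricting to $S$, we find that $\theta z$ is a combination of $z(H+z)$ and $z^2$. So $\theta\equiv0$ or $\theta\equiv H$ modulo $2$. The latter is impossible, since $\theta\cdot H=0$ and $H^2=3$. We have thus constructed a natural injection between two groups of order $2^6$.
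\end{proof}

\begin{theorem}\label{thm:cone}
If $X$ is a cone, then $\pi^{-1}(b)$ has $308$ irreducible components.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:components} and \ref{prop:three}, we must add the numbers of components of the special fibers of $\calN_R$ for three rings $R$.

For $R_{1,1}$ there are $243$, by Lemma \ref{lem:general} and Proposition \ref{prop:lattice}.

For $R_{2,1}$, the variety $A$ has good reduction $J(X_0')$ over $R[t^{1/2}]$, with $X_0'$ as in Lemma \ref{lem:eckardt}. The group $\mu_2$ acts by $x'\mapsto-x'$, which is the involution of that lemma. By (N3), the geometric component group is $(\bZ/2)^6$. The Galois action is trivial because $S$ does not vary. So there are $64$ components.

For $R_{3,2}$, the variety $A$ has good reduction, so there is one component. The total is $243+64+1=308$.
\end{proof}

Theorems \ref{thm:noncone} and \ref{thm:cone} together prove Theorem \ref{thm:fibers}.

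\begin{thebibliography}{CMTZ24}

\bibitem[BD85]{BD}
A. Beauville and R. Donagi.
\newblock La vari\'et\'e des droites d'une hypersurface cubique de dimension 4.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 301:703--706, 1985.

\bibitem[BLR90]{BLR}
S. Bosch, W. L\"utkebohmert, and M. Raynaud.
\newblock {\em N\'eron models}.
\newblock Springer, 1990.

\bibitem[Bro18]{Bro}
P. Brosnan.
\newblock Perverse obstructions to flat regular compactifications.
\newblock {\em Math. Z.}, 290:103--110, 2018.

\bibitem[CG72]{CG}
C. H. Clemens and P. A. Griffiths.
\newblock The intermediate Jacobian of the cubic threefold.
\newblock {\em Ann. of Math. (2)}, 95:281--356, 1972.

\bibitem[CMTZ24]{CMTZ}
I. Cheltsov, L. Marquand, Yu. Tschinkel, and Z. Zhang.
\newblock Equivariant geometry of singular cubic threefolds, II.
\newblock arXiv:2405.02744.

\bibitem[dJS04]{dJS}
A. J. de Jong and J. Starr.
\newblock Cubic fourfolds and spaces of rational curves.
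\newblock {\em Illinois J. Math.}, 48:415--450, 2004.

\bibitem[DM96]{DonMar}
R. Donagi and E. Markman.
\newblock Spectral covers, algebraically completely integrable, Hamiltonian systems, and moduli of bundles.
\newblock In {\em Lecture Notes in Math.} 1620, pages 1--119. Springer, 1996.

\bibitem[DM25]{DM}
Y. Dutta and L. Marquand.
\newblock Relative compactified Prym and Picard fibrations associated to very good cubic fourfolds.
\newblock arXiv:2502.21301.

\bibitem[Dol12]{Dol}
I. Dolgachev.
\newblock {\em Classical algebraic geometry: a modern view}.
\newblock Cambridge University Press, 2012.

\bibitem[Edi92]{Edi}
B. Edixhoven.
\newblock N\'eron models and tame ramification.
\newblock {\em Compositio Math.}, 81:291--306, 1992.

\bibitem[GWZ20]{GWZ}
M. Groechenig, D. Wyss, and P. Ziegler.
\newblock Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration.
\newblock {\em Invent. Math.}, 221:505--596, 2020.

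\bibitem[Kan89]{Kan}
V. Kanev.
\newblock Intermediate Jacobians and Chow groups of threefolds with a pencil of del Pezzo surfaces.
\newblock {\em Ann. Mat. Pura Appl. (4)}, 154:13--48, 1989.

\bibitem[Kim24]{Kim}
Y.-J. Kim.
\newblock The N\'eron model of a higher-dimensional Lagrangian fibration.
\newblock arXiv:2410.21193.

\bibitem[KM98]{KM}
J. Koll\'ar and S. Mori.
\newblock {\em Birational geometry of algebraic varieties}.
\newblock Cambridge University Press, 1998.

\bibitem[Kon10]{Kon}
K. Konno.
\newblock Canonical fixed parts of fibred algebraic surfaces.
\newblock {\em Tohoku Math. J. (2)}, 62, 2010.

\bibitem[KP23]{KP}
A. Kuznetsov and Yu. Prokhorov.
\newblock On higher-dimensional del Pezzo varieties.
\newblock {\em Izv. Math.}, 87, 2023. arXiv:2206.01549.

\bibitem[LSV17]{LSV}
R. Laza, G. Sacc\`a, and C. Voisin.
\newblock A hyper-K\"ahler compactification of the intermediate Jacobian fibration associated with a cubic 4-fold.
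\newblock {\em Acta Math.}, 218:55--135, 2017.

\bibitem[LW19]{LW}
F. Loeser and D. Wyss.
\newblock Motivic integration on the Hitchin fibration.
\newblock arXiv:1912.11638.

\bibitem[Mat00]{Mat}
D. Matsushita.
\newblock Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds.
\newblock {\em Math. Res. Lett.}, 7:389--391, 2000.

\bibitem[MRV17]{MRV}
M. Melo, A. Rapagnetta, and F. Viviani.
\newblock Fine compactified Jacobians of reduced curves.
\newblock {\em Trans. Amer. Math. Soc.}, 369:5341--5402, 2017.

\bibitem[MV23]{MV23}
L. Marquand and S. Viktorova.
\newblock The defect of a cubic threefold and applications to intermediate Jacobian fibrations.
\newblock arXiv:2312.05118.

\bibitem[MV26]{MV26}
L. Marquand and S. Viktorova.
\newblock Cubic fourfolds containing highly singular hyperplane sections.
\newblock arXiv:2601.20778.

\bibitem[Pro13]{Pro}
Yu. Prokhorov.
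\newblock $G$-Fano threefolds, I.
\newblock {\em Adv. Geom.}, 13:389--418, 2013.

\bibitem[Ray70]{Ray}
M. Raynaud.
\newblock Sp\'ecialisation du foncteur de Picard.
\newblock {\em Publ. Math. IH\'ES}, 38:27--76, 1970.

\bibitem[Sac23]{Sac}
G. Sacc\`a.
\newblock Birational geometry of the intermediate Jacobian fibration of a cubic fourfold.
\newblock {\em Geom. Topol.}, 27:1479--1538, 2023.

\bibitem[SGA2]{SGA2}
A. Grothendieck.
\newblock {\em Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}.
\newblock North-Holland, 1968.

\bibitem[SGA7]{SGA7}
A. Grothendieck.
\newblock {\em Groupes de monodromie en g\'eom\'etrie alg\'ebrique, I}.
\newblock Lecture Notes in Math. 288. Springer, 1972.

\end{thebibliography}

\end{document}
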